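\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\A{{\mathbb A}}
\def\D{{\mathbb D}}
\def\s{{\mathbf s}}\def\P{{\mathbf P}}\def\Nb{{\mathbf N}}
\def\mub{{\boldsymbol\mu}}\def\eps{\varepsilon}
\def\cK{{\mathcal K}}\def\cR{{\mathcal R}}
\def\cD{{\mathcal D}}\def\cU{{\mathcal U}}
\def\HS{\mathrm{H_0S}}
\def\Pt{\widetilde P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Meromorphic continuation and values at non-positive integers of
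arbitrarily twisted multiple zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider multiple zeta-functions with polynomial denominators and an
arbitrary twist. We assume that the ratios of the values of each polynomial
at neighbouring lattice points are bounded, which is weaker than Essouabri's
condition $\HS$. We prove meromorphic continuation to the whole space when the
coefficients are algebraic and the twists are roots of unity, and more
generally under a Diophantine condition. Some such condition is needed:
contrary to what is stated in the literature, a real cubic satisfying $\HS$
can produce a natural boundary. One integer, the resonance index, bounds the
order of all poles and controls the behaviour at non-positive integer points.
In particular de Crisenoy's formula for these values holds for all real
coefficients and almost every twist. The proofs combine Poisson summation
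with resolution of singularities in families.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $e(t)=\exp(2\pi it)$.
The standard basis of $\R^n$ is $e_1,\ldots,e_n$, and $|\cdot|$ is the maximum
norm. Let $\P=(P_1,\ldots,P_T)$ be real polynomials in $X_1,\ldots,X_n$ which
are positive on $\N^n$, and let $\mub=(\mu_1,\ldots,\mu_n)$ with
$\mu_j=e(\theta_j)$, $\theta\in\R^n$. The subject of this paper is the series
\begin{equation}\label{1-1}
\zeta_n(\s;\P;\mub)=\sum_{m\in\N^n}
\frac{\mu_1^{m_1}\cdots\mu_n^{m_n}}{P_1(m)^{s_1}\cdots P_T(m)^{s_T}} .
\end{equation}
We always assume that
\begin{equation}\label{1-2}
P_1(m)\cdots P_T(m)\to\infty\qquad(|m|\to\infty,\ m\in\N^n).
\end{equation}
The simplest instance is the Lerch function
$\zeta_\mu(s)=\sum_{m\ge1}\mu^mm^{-s}$.

The first question about \eqref{1-1} is whether it can be continued. For one
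polynomial and no twist, Mellin \cite{Mell} treated positive coefficients,
Mahler \cite{Mah28} elliptic polynomials, Sargos \cite{Sar} non-degenerate
ones, and Lichtin \cite{Lic} hypoelliptic ones. Essouabri \cite{Esso97}
introduced the wider condition $\HS$ (Definition \ref{def_old}) and stated that
it implies meromorphic continuation. On that basis, continuation under $\HS$ is
asserted for several polynomials in \cite[Section 1]{EM21}, and for all twists
in the preprint version of \cite{dC}.

The second question concerns the points $\s=-\Nb$ with $\Nb\in\N_0^T$.
De Crisenoy \cite{dC} showed that, under a stronger condition HDF and when no
$\mu_j$ equals $1$, the function is entire and its values are given by a finite
formula. He also found that a pole can appear under $\HS$. Partial twists were
studied by Essouabri and Matsumoto \cite{EM19} for linear forms and power sums.
Essouabri, Matsumoto and Rutard \cite{EMR} then treated a class of HDF
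polynomials with exactly one untwisted variable. They showed that the points
$-\Nb$ are regular and that the values can be transcendental.

Here we take up both questions for all twists, and for a class of polynomials
strictly larger than $\HS$. It turns out that the first question has to be
reopened. The cubic $X_1(1+(X_2-\alpha X_1)^2)$ satisfies $\HS$, but for
suitable real $\alpha$ its series has a natural boundary
(Theorem \ref{th:boundary}). So the continuation statements under $\HS$ just
quoted are false for general real coefficients, and a correct proof has to use
arithmetic. The results of \cite{dC} and \cite{EMR} under HDF are not affected.
The simplest form of our main result is the following.

\begin{quote}\itshape
Suppose that the ratios $P_t(m+e_j)/P_t(m)$ are bounded on $\N^n$, that the
coefficients are algebraic, and that the $\mu_j$ are roots of unity (possibly
$1$). Then \eqref{1-1} continues meromorphically to $\C^T$, with moderate
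growth, and its singularities lie on rational hyperplanes.
\end{quote}

Theorem \ref{th:main} proves continuation for real coefficients and any twist,
provided that finitely many forms are not exponentially small on
$\theta+\Z^n$. It also bounds the order of every pole by an integer $r$, the
\emph{resonance index}. Under HDF no arithmetic hypothesis is needed, and $r$
is the number of untwisted variables. By Theorem \ref{th:values}, de Crisenoy's
formula holds when $r=0$. When $r=1$ all limits at $-\Nb$ in positive
directions exist, and equal that formula corrected by residues. Finally
Theorem \ref{th:count} shows that the asymptotic formula for the number of $m$
with $P(m)\le X$ holds for all real coefficients, even when there is a natural
boundary.

We expand \eqref{1-1} by Poisson summation on a compactification of $\R^n$ to
which translations extend, as Chambert-Loir and Tschinkel \cite{CLT} do for
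height zeta functions near their first pole. Each Fourier integral is continued
by resolution of singularities, following Atiyah \cite{Ati}; see \cite{CCS} for
qualitative results with parameters. The main difficulty is to sum the
continued integrals, and we overcome it by a bound that is polynomial in
explicit small denominators. The resonance index is built from H\"ormander's
localizations at infinity \cite[Section 10.2]{Hor}. Diophantine conditions were
used for a different family of zeta-functions in \cite{EILS}.

Section \ref{tools} collects the tools, and Section \ref{integrals} studies the
Fourier integrals. Section \ref{cubic} treats the cubic above, where the
mechanism is visible explicitly. The general theorems are stated in
Section \ref{general} and proved in Section \ref{proofs}. Section
\ref{examples} contains examples, among them a fully twisted series with a
transcendental value.

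\section{Necessary tools}\label{tools}

\begin{definition}[\cite{Esso97}, \cite{dC}]\label{def_old}
Let $P$ be positive on $[1,\infty)^n$. It satisfies $\HS$ if every
$\partial^\alpha P/P$ is bounded there. It satisfies HDF if there is $\eps>0$
such that $(\partial^\alpha P/P)(x)\ll x_j^{-\eps}$ there whenever
$\alpha_j\ge1$.
\end{definition}

\begin{definition}
A real polynomial $P$ satisfies BR (\emph{bounded ratios}) if $P(m)>0$ and
$P(m+e_j)\ll P(m)$ for $m\in\N^n$ and $1\le j\le n$.
\end{definition}

Fix $d\ge1$ bounding the degrees of our polynomials. Let $V$ be the space of
real polynomials of degree at most $d$, with the Euclidean norm $\|\cdot\|$ of
the coefficients. Put $\tau_xP=P(x+\cdot)$ and $\Pt(x)=\|\tau_xP\|$.

\begin{lemm}\label{lem:BR}
\begin{enumerate}[label=(\roman*)]
\item If $P\neq0$, then $\Pt(x)\gg1$ and $\Pt(x+y)\ll(1+|y|)^d\Pt(x)$ on $\R^n$.
\item A polynomial $P\ne0$ satisfies BR if and only if $P(m)\gg\Pt(m)$ on
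$\N^n$. In particular $\HS$ implies BR.
\item Under BR and \eqref{1-2}, $\prod_tP_t(m)\gg|m|^c$ for some $c>0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Translation preserves the coefficients of top degree, and the matrix of
$\tau_y$ is polynomial in $y$ of degree at most $d$.

(ii) BR gives $0<P(m+y)\ll P(m)$ for $y\in\{0,\ldots,d\}^n$, and the maximum
modulus on this finite set is a norm on $V$. The converse follows from (i).

(iii) The minimum of $\prod_t\Pt_t(x)$ over $x\in[1,\infty)^n$ with $|x|=R$ is
a semialgebraic function of $R$. It tends to infinity by (i), so it grows at
least like a power of $R$.
\end{proof}

We quote five standard results.

\begin{prop}\label{quoted}
\begin{enumerate}[label=(\alph*)]
\item \textup{\cite{Hir}} Let $M$ be a smooth quasi-projective variety over a
field of characteristic $0$, with finitely many morphisms to projective spaces.
Then $M$ is the complement of a simple normal crossings divisor in a smooth
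projective variety to which these morphisms extend.
\item \textup{\cite[Proposition 2.6.2]{BCR}} A continuous semialgebraic function
on a closed semialgebraic subset of $\R^N$ is bounded by a polynomial.
\item \textup{\cite[Theorem 1.4.2]{Hor}} Given a compact subset of a Euclidean
space and a compact neighbourhood of it, there are smooth functions
$0\le\kappa_N\le1$ $(N\in\N)$, equal to $1$ near the set and supported in the
neighbourhood, whose derivatives of order $k\le N$ are bounded by $(CN)^k$.
\item \textup{\cite[Theorem 2.3.3]{Hor}} A compactly supported distribution
annihilates every smooth function which vanishes to infinite order on its
support.
\item \textup{(Three circles)} If $f$ is holomorphic on the closed polydisc
$\D(R^2)$, $R>1$, then for the concentric polydiscs
$\max_{\D(R)}|f|^2\le\max_{\D(1)}|f|\cdot\max_{\D(R^2)}|f|$.
\end{enumerate}
\end{prop}

\begin{definition}\label{def_order}
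A \emph{polar polynomial} on $\C^k$ is a finite product of factors
$\ip\nu w-l$ with $\nu\in\N_0^k\setminus\{0\}$ and $l\in\Z$. Let $f=H/B$ with
$H$ holomorphic and $B$ polar. We say that $f$ has \emph{pole order at most
$r$} at $w_0$ if $u^rf(w_0+u\gamma)$ is holomorphic at $u=0$ for every
$\gamma\in(0,\infty)^k$.
\end{definition}

In terms of orders of vanishing this means
\begin{equation}\label{2-1}
\ord_{w_0}H\ge\ord_{w_0}B-r .
\end{equation}
So the property passes to locally uniform limits of $H$ when $B$ is fixed. If
it holds everywhere with $r=0$, then $B$ divides $H$ and $f$ is holomorphic.

\section{The Fourier integrals}\label{integrals}

\subsection{Several definitions}

Let $P_1,\ldots,P_T$ satisfy BR. We enlarge the family by $P_{T+j}=X_j$
$(1\le j\le n)$ and put $T'=T+n$. Let $\Sigma\subset V^{T'}$ be the product of
$T'$ unit spheres. For $x\in\R^n$ and $w\in\C^{T'}$ set
\[
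\iota(x)=\bigl(\tau_xP_t/\Pt_t(x)\bigr)_{t\le T'}\in\Sigma,\qquad
h(x)^{-w}=\prod_{t\le T'}\Pt_t(x)^{-w_t}.
\]
The group $\R^n$ acts on $\Sigma$ by
$y\cdot z=(\tau_yz_t/\|\tau_yz_t\|)_t$, and $\iota(x+y)=y\cdot\iota(x)$. The
space
\[
\Lambda(z)=\{v\in\R^n\mid\partial_vz_t=0\text{ for all }t\}
\]
is constant on orbits. Since $\partial_v$ is nilpotent on $V$, it is the kernel
of the differential of $y\mapsto y\cdot z$.

Let $\cK$ be the closure of $\iota(\N^n)$, and let
$\Sigma^+=\{z\in\Sigma\mid z_{T+j}(0)>0\text{ for all }j\}$. By Lemma
\ref{lem:BR}, every $z_t(0)$ is positive on $\cK$. Also $\iota(x)\in\Sigma^+$
if and only if $x\in(0,\infty)^n$. Such an $x$ is within distance $1$ of
$\N^n$, so
\begin{equation}\label{3-1}
\overline{\iota(\R^n)}\cap\Sigma^+\subset\R^n\cdot\cK .
\end{equation}
For $0\le j\le n+1$ we define the closed cone
\begin{equation}\label{3-2}
\cR_j=\text{the closure of }\bigcup_{z\in\cK,\ \dim\Lambda(z)\ge j}\Lambda(z)^\perp .
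\end{equation}
Thus $\R^n=\cR_0\supset\cR_1\supset\cdots\supset\cR_{n+1}=\emptyset$.

For $\phi\in C^\infty(\Sigma)$ and $\xi\in\R^n$ we study the integral
\[
I(w,\xi;\phi)=\int_{\R^n}\phi(\iota(x))\,h(x)^{-w}e(\ip\xi x)\,dx ,
\]
which converges absolutely when all $\Re w_t>1$.

\subsection{An estimate uniform in the frequency}

Let $K\subset\R$ be the field generated by the coefficients of $\P$.

\begin{prop}\label{uniform}
There is a finite set $\cD$ of non-zero homogeneous polynomials in
$K[\xi_1,\ldots,\xi_n]$ with the following property. Put
\[
\omega(\xi)=2+|\xi|+\sum_{\Delta\in\cD,\ \Delta(\xi)\ne0}|\Delta(\xi)|^{-1}.
\]
For every $\sigma>1$ there are $A\in\N$ and a polar polynomial $B$ such that,
for all $\xi\in\R^n$ and all $\phi$, the function $B(w)I(w,\xi;\phi)$ is
holomorphic in $|\Re w|<\sigma$ and satisfies there
\begin{equation}\label{3-3}
|B(w)I(w,\xi;\phi)|\le A(1+|w|)^A\,\omega(\xi)^A\,\|\phi\|_{C^A}.
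\end{equation}
The vectors $\nu$ occurring in $B$ lie in a finite set independent of $\sigma$.
\end{prop}

\begin{proof}
\emph{Step 1: resolution in families.}
Let $\overline W$ be an irreducible closed subvariety of $\A^n_K$, with
coordinates $\eta$, and put $f=\ip\eta x$. Apply Proposition \ref{quoted}(a)
over the field $K(\overline W)$ to the affine space with coordinates $x$, and
to the morphisms $x\mapsto[\tau_xP_t]\in\mathbb P(V)$ and
$x\mapsto[f:1]\in\mathbb P^1$.

At a closed point of the compactification, choose local parameters
$y_1,\ldots,y_n$ such that the boundary is $y_1\cdots y_p=0$. Write
$\partial_i=\partial/\partial y_i$. One coefficient of $\tau_xP_t$ is a
non-zero constant, and the form $dx$ has neither zeros nor poles off the
boundary. Hence near the point
\begin{equation}\label{3-4}
\tau_xP_t=g_t\prod_{i\le p}y_i^{-\nu_{i,t}},\qquad
dx=g_0\prod_{i\le p}y_i^{\beta_i}\,dy ,
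\end{equation}
where $\nu_{i,t}\in\N_0$, $\beta_i\in\Z$, and the function $g_0$ and the vectors
$g_t$ are regular and nowhere zero. Either $f$ is regular at the point, or $1/f$
is regular and vanishes there. In the second case $1/f$ vanishes only on the
boundary, so after renumbering
\begin{equation}\label{3-5}
f=y^{-k}f_0,\qquad y_1\partial_1f=y^{-k}f_1,\qquad k\in\N_0^p,\quad k_1\ge1,
\end{equation}
where $f_0$ and $f_1=-k_1f_0+y_1\partial_1f_0$ are units near the point.

Finitely many such charts cover the compactification. Therefore all these data
spread out over $W=\overline W\setminus\{\delta=0\}$, for some
$\delta\in K[\eta]$ not vanishing identically on $\overline W$. We obtain a
closed subscheme $Y\subset\mathbb P^N\times W$, containing $\A^n\times W$ as an
open subset, and a finite open cover of $Y$. On each member $U$ the map
$(y,\eta)\colon U\to\A^n\times W$ is \'etale, the boundary is
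$y_1\cdots y_p=0$, \eqref{3-4} holds, and $f$ is regular or satisfies
\eqref{3-5}. By Noetherian induction, finitely many such $W$ cover $\A^n_K$.

Let $\cD$ consist of the $\xi_j$ and of the non-zero forms
$\xi_j^{\deg\delta}\delta(\xi/\xi_j)$, for all $j$ and all these $\delta$. Given
$\xi\ne0$, write $\xi=\lambda\eta$, where $\lambda=\xi_j$ is a coordinate of
largest modulus. For $\xi=0$ take $\lambda=1$, $\eta=0$. Choose $W$ with
$\eta\in W(\R)$. Then $|\eta|\le1$, and $|\lambda|^{\pm1}$ and
$|\delta(\eta)|^{-1}$ are bounded by a fixed power of $\omega=\omega(\xi)$.

\emph{Step 2: a controlled partition of unity.}
Embed $\mathbb P^N(\R)$ as a compact algebraic set, and $W(\R)$ by
$\eta\mapsto(\eta,1/\delta(\eta))$. Then $Y(\R)$ is a closed semialgebraic subset
of a Euclidean space. The set $Y\setminus U$ is defined by forms of one common
degree $D$ in the projective coordinates $Z_0,\ldots,Z_N$. The sum of their
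squares, divided by $(\sum Z_i^2)^D$, is a function $q_U\ge0$ on $Y(\R)$ which
is positive exactly on $U(\R)$. Divide by $\sum_Uq_U$, so that $\sum_Uq_U=1$.

Let $L$ be the number of charts. Take a smooth $\chi\ge0$ which vanishes on
$(-\infty,1/(2L)]$ and equals $1$ on $[1/L,\infty)$. The functions
$\rho_U=\chi(q_U)/\sum_{U'}\chi(q_{U'})$ form a partition of unity, and $\rho_U$
is supported in the closed semialgebraic set
$F_U=\{q_U\ge1/(2L)\}\subset U(\R)$. By Proposition \ref{quoted}(b), each
continuous semialgebraic function on $U(\R)$ is bounded by a fixed power of
$\omega$ on the compact fibre $F_{U,\eta}$. This applies to $y_i$,
$g_0^{\pm1}$, $g_t$, $\|g_t\|^{\pm1}$, $f_0$, $f_1^{\pm1}$, $q_{U'}$, to $f$ when
it is regular, and to all their derivatives in $y$. The $|dy|$-volume of
$F_{U,\eta}$ has such a bound too, because the fibres of an \'etale map of
finite type have bounded cardinality.

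Consider smooth functions on the fibre $U_\eta(\R)$ which are supported in
$F_{U,\eta}$, entire in $w$ and linear in $\phi$. Call such a function
\emph{tame} if each of its derivatives in $y$ has a bound of the shape
\eqref{3-3} for $|\Re w|<\sigma$. Split $U_\eta(\R)$ into the sets $O$ on which
$y_1,\ldots,y_p$ have given signs. On $O$ we have
$\iota(x)=(\pm g_t/\|g_t\|)_t$ with fixed signs. Thus $I(w,\xi;\phi)$ is a sum
of boundedly many integrals
\begin{equation}\label{3-6}
\int_O\prod_{i\le p}|y_i|^{\ell_i(w)}\,a\,e(\lambda f)\,|dy|,\qquad
\ell_i(w)=\sum_t\nu_{i,t}w_t+\beta_i ,
\end{equation}
with $a$ tame. If $\ell_i$ is constant, then $x$ is regular at the generic
points of $y_i=0$, and so $\ell_i=\beta_i\ge0$.

\emph{Step 3: integration by parts.}
Choose $M$ with $\Re\ell_i(w)+M>0$ whenever all $\Re w_t>-\sigma$. For the
moment let all $\Re w_t$ be large. If $f$ is regular, put $b=a\,e(\lambda f)$,
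which is tame. In the case \eqref{3-5} we have
\[
e(\lambda f)=\frac{y^ky_1}{2\pi i\lambda f_1}\,\partial_1e(\lambda f).
\]
One integration by parts in $y_1$ therefore replaces $a$ in \eqref{3-6} by
$y^k$ times a tame function. After $M'=2nM+1$ steps, $a\,e(\lambda f)$ is
replaced by $b=y^{M'k}a'e(\lambda f)$ with $a'$ tame. Each differentiation of $b$
uses up at most a factor $y^{2k}$. So in both cases $b$ is of class $C^{nM}$,
and its derivatives up to that order have bounds of the shape \eqref{3-3}.

Now integrate by parts $M$ times in each of $y_1,\ldots,y_p$. Then \eqref{3-6}
equals
\begin{equation}\label{3-7}
\pm\prod_{i\le p}\prod_{l=1}^M\frac1{\ell_i(w)+l}
\int_O\prod_{i\le p}|y_i|^{\ell_i(w)+M}\,
\partial_1^M\cdots\partial_p^Mb\;|dy| .
\end{equation}
The last integral is holomorphic for $\Re w_t>-\sigma$ and has the required
bound. We take for $B$ the product of the non-constant factors $\ell_i(w)+l$
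over all $W$ and all charts.
\end{proof}

\subsection{The order of the poles}

The averaging in the next proof is adapted from H\"ormander's study of singular
supports of fundamental solutions \cite[Section 10.2]{Hor}.

\begin{prop}\label{order}
Let $0\le r\le n$ and $\xi\notin\cR_{r+1}$. Let $w\mapsto\phi_w$ be entire with
values in $C^\infty(\Sigma)$, with supports in a fixed compact subset of
$\Sigma^+$. Then $I(w,\xi;\phi_w)$ has pole order at most $r$ at every point.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $z^0\in\Sigma$ and $q=\dim\Lambda(z^0)$. We claim that
$I(w,\xi;\phi)$ has pole order at most $q$ for all $\phi$ supported in a
suitable neighbourhood of $z^0$.

Let $E$ be a complement of $\Lambda(z^0)$ in $\R^n$. Ratios of two coefficients
of the same $z_t$ provide local coordinates on $\Sigma$ at $z^0$. Choose $n-q$
of them, forming a map $c$, so that $y\mapsto c(y\cdot z^0)$ is a local
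diffeomorphism on $E$ at $0$. Let $C$ be a small neighbourhood of $z^0$ in
$\{c=c(z^0)\}$, and $E_0$ a small ball about $0$ in $E$. Then
$(y,z)\mapsto y\cdot z$ maps $E_0\times C$ diffeomorphically onto a neighbourhood
of $z^0$. For $\phi$ supported there, integration over $E_0$ gives
\begin{gather*}
I(w,\xi;\phi)=\int_{\iota^{-1}(C)}\phi'_w(\iota(x))\,h(x)^{-w}
e(\ip\xi x)\,|\varpi|,\\
\phi'_w(z)=\int_{E_0}\phi(y\cdot z)\prod_t\|\tau_yz_t\|^{-w_t}e(\ip\xi y)\,dy .
\end{gather*}
Here $\varpi$ is the constant $q$-form coming from $\R^n/E$, and
$\phi'_w\in C_0^\infty(C)$.

Let $S\subset\A^n_\R$ be the locus where the rational map $c\circ\iota$ is
defined, equals $c(z^0)$, and has non-zero Jacobian along $E$. This is a smooth
variety of dimension $q$ (or empty) on which $\varpi$ has no zero. Extend
$\phi'_w$ smoothly to $\Sigma$ so that it vanishes on
$\{c=c(z^0)\}\setminus C$. The integral may then be taken over $S(\R)$.
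Compactify $S$ by Proposition \ref{quoted}(a). The local forms \eqref{3-4} and
\eqref{3-5} hold for the same reasons as before, with $\varpi$ in place of
$dx$. The preceding proof, now without parameters, leads to \eqref{3-7} with
$p\le q$. For each $i$ at most one factor $\ell_i(w)+l$ vanishes at a given
point, which proves the claim.

\emph{Step 2.} Fix $w_0$ and $\gamma\in(0,\infty)^{T'}$, and expand
$I(w_0+u\gamma,\xi;\phi)=\sum_j\Theta_j(\phi)u^j$. The $\Theta_j$ are
distributions on $\Sigma$ by \eqref{3-3}. By Step 1, those with $j<-r$ are
supported in
\[
\mathcal Z=\{z\in\overline{\iota(\R^n)}\mid\dim\Lambda(z)>r\}.
\]
By Proposition \ref{quoted}(d), it suffices to replace $\phi_w$ by an entire
family $\Phi_w$ which gives the same integral and vanishes to infinite order on
$\mathcal Z$.

Let $F_w$ be the extension of $\phi_w$ to $(V\setminus\{0\})^{T'}$ which is
positively homogeneous of degree $-w_t$ in $z_t$. Thus
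\begin{equation}\label{3-8}
\phi_w(\iota(x))\,h(x)^{-w}=F_w(\tau_xP_1,\ldots,\tau_xP_{T'}).
\end{equation}
Choose $\rho>0$ smaller than the Euclidean distance from $\xi$ to $\cR_{r+1}$.
Take a Schwartz function $g$ with $\int g=1$ whose Fourier transform is
supported in the Euclidean ball of radius $\rho$ about $0$. Put
\[
\Phi_w(z)=\int_{\R^n}g(y)\,e(\ip\xi y)\,F_w(\tau_yz)\,dy .
\]
Every $z$-derivative of $F_w(\tau_yz)$ grows at most polynomially in $y$. So
$\Phi_w$ is smooth, entire in $w$, and homogeneous like $F_w$. Fubini's theorem
gives $I(w,\xi;\Phi_w)=I(w,\xi;\phi_w)$.

Let $z\in\mathcal Z$. A derivative of $\Phi_w$ at $z$ has the form
\[
\int g(y)\,e(\ip\xi y)\,(D^jF_w)(\tau_yz)[\tau_ya_1,\ldots,\tau_ya_j]\,dy,
\qquad a_i\in V^{T'}.
\]
If the orbit of $z$ misses $\Sigma^+$, the integrand is zero. Otherwise
$\Lambda(z)^\perp\subset\cR_{r+1}$ by \eqref{3-1}, so there is a Euclidean unit
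vector $v\in\Lambda(z)$ with $\ip\xi v>\rho$. On each line $y+\R v$ the point
$\tau_yz$ is constant, so the last factor of the integrand is a polynomial on
that line. The Fourier transform of $t\mapsto g(y+tv)e(t\ip\xi v)$ vanishes near
$0$, so all the moments of this function vanish. Hence the integral is zero.
\end{proof}

\section{The case of a cubic in two variables}\label{cubic}

Let $\alpha>0$ be irrational, with continued fraction convergents $p_j/q_j$.
Put
\[
P_\alpha=X_1\bigl(1+(X_2-\alpha X_1)^2\bigr),\qquad
\beta=\limsup_{j\to\infty}\frac{\log q_{j+1}}{q_j}.
\]
Both factors of $P_\alpha$ satisfy $\HS$, hence so does $P_\alpha$, and it tends
to infinity on $[1,\infty)^2$. Every value $\beta\in[0,\infty]$ occurs. Natural
boundaries caused by small denominators go back to Hardy and Littlewood
\cite{HL}, and the expansion used below is of the same kind as in \cite{KL}.

\begin{thm}\label{th:boundary}
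If $\beta=0$, then $\zeta_2(s;P_\alpha;(1,1))$ is meromorphic on $\C$. If
$\beta>0$, it is meromorphic for $\Re s>\sigma_0=1-2\pi/\beta$, and it has no
meromorphic continuation across any point of the line $\Re s=\sigma_0$.
\end{thm}

\begin{proof}
We compute modulo functions meromorphic on $\C$. The sums over $m_2=0$ and over
$m_2<0$ are series of polynomials with non-negative coefficients. They are
meromorphic by \cite{Mell}, \cite{Sar}, or by the HDF case of Theorem
\ref{th:main}. So we may let $m_2$ run over $\Z$. Poisson summation in $m_2$
gives
\[
\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\Gamma(s)}\zeta(s)
+\frac{\pi^s}{\Gamma(s)}\sum_{k\ge1}c_k(s)
\sum_{m\ge1}\frac{2\cos(2\pi km\alpha)}{m^s},
\]
where, locally uniformly on $\C$,
\[
c_k(s)=2k^{s-1/2}K_{s-1/2}(2\pi k)=k^{s-1}e^{-2\pi k}(1+O(1/k)).
\]
Let $a_k$ be the distance from $k\alpha$ to $\Z$. By Hurwitz's formula the sum
over $m$ is
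\[
2(2\pi)^{s-1}\Gamma(1-s)\sin\frac{\pi s}2\,
\bigl(a_k^{s-1}+\zeta(1-s,1+a_k)+\zeta(1-s,1-a_k)\bigr).
\]
The functions $s\zeta(1-s,1\pm a_k)$ are entire and locally bounded, uniformly
in $k$. It remains to study $\sum_kc_k(s)a_k^{s-1}$.

The terms with $ka_k\ge1/2$ have an entire sum. For the others, Legendre's
criterion gives $k=lq_j$ and $a_k=l|q_j\alpha-p_j|$. Let $G_j$ be the finite sum
of the terms belonging to $j$. If it is not empty, the term $l=1$ dominates, and
locally uniformly
\[
G_j(s)=(1+O(1/q_j))\exp\bigl((1-s)\lambda_j-2\pi q_j\bigr),\qquad
\lambda_j=-\log\bigl(q_j|q_j\alpha-p_j|\bigr).
\]
Here $\lambda_j=\log(q_{j+1}/q_j)+O(1)$, so $\limsup\lambda_j/q_j=\beta$. For any
$b>0$, the sum of the $G_j$ with $\lambda_j<bq_j$ is holomorphic for
$\Re s>1-2\pi/b$. This settles the case $\beta=0$.

If $\beta>0$, fix $b\in(0,\beta)$ and keep only the $j$ with
$\lambda_j\ge bq_j$. Renumber them by $i=1,2,\ldots$. Since
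$\lambda_j\le\log(2q_{j+1})$ while the next retained exponent is at least
$bq_{j+1}$, we have $\lambda_{i+1}/\lambda_i\to\infty$. Moreover
\[
|G_i(s)|=\exp\bigl((\sigma_0-\Re s+\eps_i+o(1))\lambda_i\bigr),\qquad
\limsup\eps_i=0 .
\]
Thus $G=\sum G_i$ is holomorphic for $\Re s>\sigma_0$.

Suppose that $G$ continues meromorphically across some point of the line. Then
it is holomorphic on a disc $|s-s^*|\le24\rho$ with $\Re s^*=\sigma_0$ and
$\rho>0$. Put $R_i=G-\sum_{i'<i}G_{i'}$, and consider discs centred at
$s^*+8\rho$. On the disc of radius $4\rho$ we have
$|R_i|\le e^{(-4\rho+o(1))\lambda_i}$. On the disc of radius $16\rho$ we have
$|R_i|\le e^{O(\lambda_{i-1})}=e^{o(\lambda_i)}$. By the three circles theorem,
$|R_i(s^*+\rho)|\le e^{(-2\rho+o(1))\lambda_i}$. But along a subsequence with
$\eps_i\to0$, the first term dominates $\sum_{i'\ge i}G_{i'}(s^*+\rho)$, and
$|R_i(s^*+\rho)|=e^{(-\rho+o(1))\lambda_i}$. This is a contradiction.
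\end{proof}

\section{General case}\label{general}

From now on $P_1,\ldots,P_T$ satisfy BR and \eqref{1-2}, and $\mub$ is
arbitrary.

\subsection{Notations}

Put $\Xi=\theta+\Z^n$. With the cones \eqref{3-2}, the \emph{resonance index} is
\[
r=r(\P,\mub)=\max\{j\mid\cR_j\cap\Xi\ne\emptyset\}\in\{0,\ldots,n\}.
\]
Fix a set $\cD$ as in Proposition \ref{uniform}; it does not depend on $\mub$.
We consider two conditions, each required for all $\Delta\in\cD$ and all
$\xi\in\Xi$ with $\Delta(\xi)\neq0$:
\begin{itemize}[leftmargin=4em]
\item[(D)] $|\Delta(\xi)|\gg_\eps e^{-\eps|\xi|}$ for every $\eps>0$;
\item[(D$^+$)] $|\Delta(\xi)|\gg(1+|\xi|)^{-C}$ for some $C$.
\end{itemize}
Note that exact zeros of $\Delta$ on $\Xi$ are allowed. For $\theta=0$ and
$\Delta=\xi_1+\alpha\xi_2$, the inequality in (D) is equivalent to $\beta=0$.
So it is the exact threshold in Theorem \ref{th:boundary}.

For $\Nb\in\N_0^T$ write $\prod_tP_t^{N_t}=\sum_\alpha a_\alpha X^\alpha$.
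De Crisenoy's expression is
\[
D(\Nb)=\sum_\alpha a_\alpha\prod_{j=1}^n\zeta_{\mu_j}(-\alpha_j)\in K(\mub).
\]
Put $\Omega_j=\{m\in\N^n\mid m_1=\cdots=m_{j-1}=1\}$, and for $m\in\Omega_j$
\[
Q_j(m)=\sum_\alpha a_\alpha\prod_{i<j}\zeta_{\mu_i}(-\alpha_i)\cdot
\Bigl(\zeta_{\mu_j}(-\alpha_j)-\sum_{l=1}^{m_j}\mu_j^ll^{\alpha_j}\Bigr)\cdot
\prod_{i>j}\mu_i^{m_i}m_i^{\alpha_i}.
\]
For $\gamma\in(0,\infty)^T$ put $R=\prod_tP_t^{\gamma_t}$ and
\[
Y(u)=\sum_{j=1}^n\sum_{m\in\Omega_j}Q_j(m)\,R(m)^{-u}\log\frac{R(m+e_j)}{R(m)} .
\]

\subsection{Statement of theorems}

\begin{thm}\label{th:main}
Assume either \textup{(D)}, or that all $P_t$ satisfy HDF. Then
$\zeta_n(\s;\P;\mub)$ continues meromorphically to $\C^T$. Its singularities lie
on hyperplanes $\ip\nu\s=l$, where $l\in\Z$ and $\nu$ runs over a finite subset
of $\N_0^T\setminus\{0\}$ depending only on $\P$. Its pole order is at most $r$
at every point.

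Under \textup{(D$^+$)} or HDF it has moderate growth: in each strip
$|\Re\s|<\sigma$, its product with a suitable polar polynomial is holomorphic
and polynomially bounded.
\end{thm}

\begin{thm}\label{th:values}
Assume \textup{(D)} or HDF, and let $\Nb\in\N_0^T$, $\gamma\in(0,\infty)^T$. Then
$Y$ is meromorphic on $\C$ with poles of order at most $r$, and as $u\to0$
\begin{equation}\label{5-1}
\zeta_n(-\Nb+u\gamma;\P;\mub)=D(\Nb)R(1,\ldots,1)^{-u}-uY(u)+O(|u|^{2-r}).
\end{equation}
In particular:
\begin{enumerate}[label=(\roman*)]
\item If $r=0$, then $\zeta_n$ is entire and $\zeta_n(-\Nb;\P;\mub)=D(\Nb)$.
\item If $r=1$, then
$\displaystyle\lim_{u\to0}\zeta_n(-\Nb+u\gamma;\P;\mub)=D(\Nb)-\Res_{u=0}Y(u)$.
\item If $r\ge2$, the pole order at $-\Nb$ is at most $r-1$.
\end{enumerate}
\end{thm}

The hypotheses and the index can be made explicit as follows.

\begin{cor}\label{cor}
Condition \textup{(D$^+$)}, and hence both theorems, hold in each of these
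cases.
\begin{enumerate}[label=(\roman*)]
\item The coefficients of $\P$ and the $\theta_j$ are algebraic. More generally,
they are algebraic over $\Q(\vartheta)$ for one number $\vartheta$ which is not a
$U$-number in Mahler's classification, such as $e$ or $\pi$ \textup{\cite{Mah32}}.
\item $n=2$, and the coefficients and $\mu_1,\mu_2$ are algebraic.
\item The coefficients are any real numbers, and $\theta$ lies outside a set of
measure zero depending on $\P$. In this case also $r=0$.
\end{enumerate}
Moreover $r\le n-1$ whenever some $\mu_j\ne1$, and under HDF one has
$r=\#\{j\mid\mu_j=1\}$.
\end{cor}

The last theorem has no arithmetic hypothesis.

\begin{thm}\label{th:count}
Let $P$ be any real polynomial satisfying BR, with $P(m)\to\infty$ on $\N^n$.
There are $c>0$, $a\in\Q_{>0}$ and $b\in\{1,\ldots,n\}$ such that
\[
\mathcal N(X):=\#\{m\in\N^n\mid P(m)\le X\}\sim cX^a(\log X)^{b-1}.
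\]
\end{thm}

\begin{rem}
We do not claim that (D) is necessary for every $\P$, nor that the bound $r$ is
always attained. Outside HDF, the case where $n\ge3$ and the $\mu_j$ are general
algebraic numbers is not settled here. Verifying (D) there calls for lower
bounds for non-linear forms in logarithms.
\end{rem}

\section{Proofs of the theorems for the general case}\label{proofs}

Subsection \ref{ss:cont} proves Theorem \ref{th:main} for a slightly larger class
of series. This class is used in Subsection \ref{ss:values} to obtain the values.
The last two subsections prove Corollary \ref{cor} and Theorem \ref{th:count}.

\subsection{Meromorphic continuation}\label{ss:cont}

\begin{prop}\label{weighted}
Assume \textup{(D)} or HDF. Let $\cU$ be a neighbourhood of $\cK$ in
$(V\otimes\C)^{T'}$, let $\psi$ be holomorphic on $\C^T\times\cU$, and let
$\alpha\in\N_0^n$. Then the first paragraph of Theorem \ref{th:main} holds for
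\begin{equation}\label{6-1}
\sum_{m\in\N^n}\mub^mm^\alpha\,\psi(\s,\iota(m))\prod_{t\le T}P_t(m)^{-s_t}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{weighted} and Theorem \ref{th:main}]
Shrink $\cU$ so that $\Re z_t(0)>0$ on it for all $t\le T'$. This is where BR
is used. Write $w=(\s,w')$ and put
\[
\psi_w(z)=\psi(\s,z)\prod_{t\le T'}z_t(0)^{-w_t},\qquad
Z(w)=\sum_{m\in\N^n}\mub^m\psi_w(\iota(m))\,h(m)^{-w}.
\]
Then \eqref{6-1} is $Z(\s,-\alpha)$. We first continue $Z$.

Let $\kappa\in C_0^\infty(\cU\cap V^{T'})$ equal $1$ near $\cK$. On $\Z^n$ the
function $\kappa\circ\iota$ is the indicator of $\N^n$. If all $\Re w_t\ge2$, then
by \eqref{3-8} every derivative of $(\kappa\psi_w)(\iota(x))h(x)^{-w}$ is
$O(\prod_j(1+x_j^2)^{-1})$. So Poisson's formula applies and gives
\begin{equation}\label{6-2}
Z(w)=\sum_{\xi\in\Xi}I(w,\xi;\kappa\psi_w).
\end{equation}
Let $\D(\rho)$ denote the polydisc of radius $\rho$ about
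$(3,\ldots,3)+iv$, with $v\in\R^{T'}$. Fix a large $\rho$, and take $B$ from
Proposition \ref{uniform} with $\sigma>3+\rho^2$. We show that on $\D(\rho)$ the
function $BZ$ is a uniform limit of finite sums of functions
$B(w)I(w,\xi;\kappa\psi_w)$ with $\xi\in\Xi$. Implied constants may depend on
$v$ and $\rho$.

\emph{Case \textup{(D$^+$)}.} On $\D(1)$, integration by parts bounds the term of
index $\xi$ by $O_N((1+|\xi|)^{-N})$ for every $N$. On $\D(\rho^2)$, its product
with $B$ is bounded by a fixed power of $2+|\xi|$, by \eqref{3-3}. By Proposition
\ref{quoted}(e) this product decays faster than any power of $|\xi|$ on
$\D(\rho)$.

\emph{Case HDF.} For $\xi\in\Xi\setminus\{0\}$ put $J=\{j\mid\xi_j\ne0\}$. Then
$|\xi_j|\gg1$ for $j\in J$. Choose $\chi\in C_0^\infty((1/2,2))$ with
$\sum_{l\ge0}\chi(2^{-l}t)=1$ for $t\ge1$. For $l\in\N_0^J$ set
\[
G_{\xi,l}(x)=\prod_{j\in J}\chi\bigl(2^{-l_j}(1+x_j)\bigr)e(\xi_jx_j),\qquad
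H=1+|\xi|+2^{|l|}.
\]
The number $x_j$ is the ratio of two coefficients of $\iota(x)_{T+j}$ whose
squares add up to $1$. Hence $G_{\xi,l}=\widetilde G\circ\iota$, where
$\widetilde G\in C^\infty(\Sigma)$ has each $C^A$-norm bounded by a power of $H$.
The term of index $\xi$ in \eqref{6-2} is $\sum_lf_{\xi,l}$, where
$f_{\xi,l}=I(w,0;\widetilde G\kappa\psi_w)$. By \eqref{3-3} at frequency $0$,
$Bf_{\xi,l}$ is bounded on $\D(\rho^2)$ by a fixed power of $H$.

Applying HDF at $x+(1,\ldots,1)$ and translating back, we get
\[
\|\partial_{x_j}^i\tau_xP_t\|\ll(1+x_j)^{-\eps}\Pt_t(x)
\qquad(i\ge1,\ x\in(0,\infty)^n),
\]
with some $\eps\in(0,1]$. Each term in the $N$-th $x_j$-derivative of \eqref{3-8}
contains at least $N/d$ such factors. So $N$ integrations by parts give
$f_{\xi,l}\ll_N(|\xi_j|2^{\eps l_j/d})^{-N}$ on $\D(1)$, for each $j\in J$.
Choosing the best $j$, we get a bound smaller than any power of $H$. By
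Proposition \ref{quoted}(e), $\sum_{\xi,l}Bf_{\xi,l}$ converges absolutely and
uniformly on $\D(\rho)$.

In these two cases only a fixed number of derivatives is used. If $\psi=1$, all
the constants are therefore polynomial in $|v|$, and $BZ$ is polynomially
bounded in the strip swept out by the polydiscs $\D(\rho)$.

\emph{Case \textup{(D)}.} We use the cutoffs $\kappa_N$ of Proposition
\ref{quoted}(c), supported in a fixed compact subset of $\cU$. Let
$w\in\D(1)$, and let $z=\iota(x)$ lie in this compact set. As functions of $u$,
$\iota(x+ue_j)$ and $\Pt_t(x+ue_j)/\Pt_t(x)$ extend holomorphically to a disc
$|u|\le c$ independent of $x$. They differ there from $z$ and $1$ by $O(|u|)$.

To compute an $N$-th derivative at $u=0$ we may replace $\kappa_N$ by its Taylor
polynomial of degree $N$ at $z$. This polynomial is bounded by $e^{C'N}$ on the
complex unit ball about $z$. Cauchy's inequality now gives
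\[
\bigl|\partial_{x_j}^N\bigl((\kappa_N\psi_w)(\iota(x))\,h(x)^{-w}\bigr)\bigr|
\ll N!\,c^{-N}e^{C'N}\prod_i(1+x_i^2)^{-1}.
\]
Hence $|I(w,\xi;\kappa_N\psi_w)|\le(C_1N/|\xi|)^N$. Put
\[
Z_N(w)=\sum_{\xi\in\Xi,\ |\xi|\le9C_1N}I(w,\xi;\kappa_N\psi_w).
\]
By \eqref{6-2}, $Z-Z_N\ll e^{-N}$ on $\D(1)$. By \eqref{3-3} and (D),
$|BZ_N|\le e^{o(N)}$ on $\D(\rho^2)$. Proposition \ref{quoted}(e) gives
$B(Z_{N+1}-Z_N)\ll e^{-N/3}$ on $\D(\rho)$, so $BZ_N$ converges uniformly there.

\emph{Conclusion.} Since $\rho$ is arbitrary, $Z$ is meromorphic on $\C^{T'}$.
As $\Xi\cap\cR_{r+1}=\emptyset$, Proposition \ref{order} and \eqref{2-1} show
that its pole order is everywhere at most $r$.

It remains to put $w'=-\alpha$. By Lemma \ref{lem:BR}(iii), the series $Z$
converges on a convex open set containing both $\{\Re w_t>1\}$ and the points
$(\s,-\alpha)$ with all $\Re s_t$ large. Suppose that a factor of $B$ vanishes
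identically on $w'=-\alpha$. For $\rho$ large, its zero set meets this convex
set inside $\D(\rho)$. So it divides $BZ$ as often as it divides $B$, and we may
remove it from $B$. By the maximum principle, this preserves polynomial bounds
in slightly smaller strips. Each remaining factor restricts to a non-zero
constant or to a factor $\ip\nu\s-l$ with $\nu\ne0$. Restriction thus keeps
$\ord B$ and does not lower $\ord(BZ)$, so \eqref{2-1} persists.
\end{proof}

\subsection{Special values at non-positive integers}\label{ss:values}

\begin{proof}[Proof of Theorem \ref{th:values}]
For $k\in\N_0$ put $t(m)=\zeta_\mu(-k)-\sum_{l=1}^m\mu^ll^k$. This is $\mu^m$
times a polynomial in $m$. For $\mu=1$ that is clear. For $\mu\neq1$ it holds
because $t(m)$ is the Abel sum of $\sum_{l\ge1}\mu^{l+m}(l+m)^k$. If $g$
decreases like a large enough power, summation by parts gives
\[
\sum_{m\ge1}\mu^mm^kg(m)=\zeta_\mu(-k)g(1)
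+\sum_{m\ge1}t(m)\bigl(g(m+1)-g(m)\bigr).
\]
Apply this to $g=R^{-u}$ in the variable $m_1$, then to the first resulting term
in the variable $m_2$, and so on. With $\lambda_j(m)=\log(R(m+e_j)/R(m))$ we
obtain, for $\Re u$ large,
\begin{multline*}
\zeta_n(-\Nb+u\gamma;\P;\mub)=D(\Nb)R(1,\ldots,1)^{-u}\\
+\sum_{j=1}^n\sum_{m\in\Omega_j}Q_j(m)R(m)^{-u}
\bigl(e^{-u\lambda_j(m)}-1\bigr).
\end{multline*}
Write $e^{-u\lambda}-1=-u\lambda+u^2E(u,\lambda)$ with $E$ entire. The double sum
becomes $-uY(u)+u^2Y^*(u)$, where $Y^*$ is defined like $Y$ with $E(u,\lambda_j)$
in place of $\lambda_j$.

We check that $Y$ and $Y^*$ are finite linear combinations of series \eqref{6-1},
taken at $\s=u\gamma$.
\begin{itemize}
\item On $\Omega_j$, the function $Q_j(m)$ is $\mub^m$ times a polynomial.
\item At $z=\iota(m)$ we have $\lambda_j=\sum_t\gamma_t\log(z_t(e_j)/z_t(0))$.
This is holomorphic near $\cK$, because $z_t(0)$ and $z_t(e_j)$ are positive on
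$\cK$ by Lemma \ref{lem:BR}. The argument $u$ of $E$ is $s_1/\gamma_1$.
\item The indicator of $\Omega_j$ comes from a locally constant function near
$\cK$. Indeed $z_{T+i}(0)$ equals $1/\sqrt2$ if $m_i=1$, and is at least
$2/\sqrt5$ otherwise.
\end{itemize}
By Proposition \ref{weighted}, $Y$ and $Y^*$ are meromorphic with poles of order
at most $r$. This proves \eqref{5-1}. Statements (i)--(iii) follow, the entireness
in (i) coming from Theorem \ref{th:main} and the remark after \eqref{2-1}.
\end{proof}

\subsection{The Diophantine condition and the resonance index}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Delta\in\cD$ and $k\in\Z^n$ with $\Delta(\theta+k)\ne0$.

(i) In the algebraic case, $\Delta(\theta+k)$ lies in a fixed number field, has
bounded denominator, and has conjugates of size $O((1+|k|)^C)$. Its norm is a
non-zero rational number of bounded denominator, which gives (D$^+$). For
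transcendental $\vartheta$, take the norm to $\Q(\vartheta)$. Up to a fixed factor
it equals $A_k(\vartheta)$, where $A_k\in\Z[X]$ is non-zero, of bounded degree,
and of height polynomial in $|k|$. That $\vartheta$ is not a $U$-number means
precisely that such values are bounded below by a negative power of the height.

(ii) The binary form $\Delta$ is a product of linear forms $a\xi_1+b\xi_2$ with
algebraic coefficients. With $\log\mu_j=2\pi i\theta_j$ and $\xi=\theta+k$,
\[
2\pi i(a\xi_1+b\xi_2)=a\log\mu_1+b\log\mu_2+2(ak_1+bk_2)\log(-1).
\]
A non-zero linear form in fixed logarithms of algebraic numbers, whose
coefficients are algebraic of bounded degree and of height at most $H\ge2$, has
modulus at least $H^{-C}$ \cite[Theorem 3.1]{Bak}. This gives (D$^+$).

(iii) Let $\Delta$ be non-constant and choose $v$ with $\Delta(v)\ne0$. On every
line of direction $v$, $\Delta$ is a polynomial with leading coefficient
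$\Delta(v)$. So the set of $\theta\in[0,1]^n$ with $|\Delta(\theta+k)|<\eps$ has
measure $O(\eps^{1/\deg\Delta})$, uniformly in $k$. The Borel--Cantelli lemma
gives (D$^+$) for almost all $\theta$.

To get $r=0$ almost everywhere we show that $\cR_1$ has measure zero. This is a
form of a theorem of Gabrielov \cite{Gab}. The set
$\overline{\iota(\R^n)}\setminus\iota(\R^n)$ is invariant and semialgebraic, of
dimension at most $n-1$. It contains every $z\in\cK$ with $\Lambda(z)\neq0$. On
its part where $\dim\Lambda=j$, the semialgebraic map $z\mapsto\Lambda(z)$ is
constant on orbits, and these have dimension $n-j$. So its image has dimension at
most $j-1$. The union of the corresponding spaces $\Lambda^\perp$, and hence its
closure, has dimension at most $(j-1)+(n-j)<n$.

Finally $\cR_n\subset\{0\}$, so $r\le n-1$ if $0\notin\Xi$. Under HDF, write
$z\in\cK$ as a limit of points $\iota(m)$, with $m_j\to\infty$ for $j\in J$ and the
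other $m_j$ constant. Then $\partial_jz_t=0$ for $j\in J$ and all $t$. For
$j\notin J$, $z_{T+j}$ is a non-constant polynomial in $X_j$ alone. Thus
$\Lambda(z)=\R^J$, and every $J$ occurs. So $\cR_j$ is the set of vectors with at
least $j$ zero coordinates.
\end{proof}

\subsection{Counting lattice points}

\begin{proof}[Proof of Theorem \ref{th:count}]
Take $T=1$ and $\kappa\ge0$ as in Subsection \ref{ss:cont}. The support of
$\kappa\circ\iota$ lies in $(0,\infty)^n$, and $P\asymp\Pt$ on it. Also
$\kappa\circ\iota=1$ on balls of a fixed radius about the points of $\N^n$. Put
$\mathcal V(X)=\int_{P\le X}\kappa(\iota(x))\,dx$. By Lemma \ref{lem:BR}(i),
\begin{equation}\label{6-3}
\mathcal N(X/C)\ll\mathcal V(X)\ll
\operatorname{vol}\{x\in\operatorname{supp}(\kappa\circ\iota)\mid P(x)\le X\}
\ll\mathcal N(CX).
\end{equation}
For $k\in\Z^n$ let $I_k(s)=\int\kappa(\iota(x))P(x)^{-s}e(\ip kx)\,dx$. Apply
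Propositions \ref{uniform} and \ref{order}, and restrict to $w'=0$ as at the end
of Subsection \ref{ss:cont}. We find that each $I_k$ is meromorphic of moderate
growth, with rational poles of order at most $n$. The abscissa of convergence $a$
of $I_0$ is finite and positive, by \eqref{6-3} and Lemma \ref{lem:BR}(iii). By
Landau's theorem it is a pole, say of order $b$. Since $|I_k(s)|\le I_0(\Re s)$,
each $I_k$ has at most a pole of order $b$ at $a$.

Put $M(X)=X^a(\log X)^{b-1}$. For $W\in C_0^\infty((0,\infty))$ let
$\widehat W(a)=\int W(t)t^{a-1}dt$. Mellin inversion gives
\[
S_k(X):=\int\kappa(\iota(x))\,W(P(x)/X)\,e(\ip kx)\,dx
=\bigl(c_k\widehat W(a)+o(1)\bigr)M(X),
\]
with $c_k$ independent of $W$ and $c_0>0$. The case $k=0$ and \eqref{6-3} give
$\mathcal N(X)\asymp M(X)$. The derivatives of $\kappa(\iota(x))W(P(x)/X)$ are
bounded uniformly in $X$, so $S_k(X)\ll(1+|k|)^{-n-1}M(X)$ by \eqref{6-3}. Poisson
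summation and dominated convergence now yield
\[
\sum_{m\in\N^n}W(P(m)/X)=\Bigl(\widehat W(a)\sum_kc_k+o(1)\Bigr)M(X).
\]
Approximate the indicator of $[\eps,1]$ from above and below by such $W$, and let
$\eps\to0$ using $\mathcal N\ll M$. We get
$\mathcal N(X)/M(X)\to a^{-1}\sum_kc_k$. The limit is positive because
$\mathcal N\gg M$.
\end{proof}

\section{Examples}\label{examples}

\subsection{First example: beyond \texorpdfstring{$\HS$}{H0S}}

Let $P=X_1+X_1^2(2X_1-2X_2+1)^2$. On $\N^2$ we have
$P(m)\asymp m_1^2(1+|m_1-m_2|)^2$, so BR and \eqref{1-2} hold. On the line
$x_2=x_1+\frac12$ we have $\partial_2^2P/P=8x_1$, so $\HS$ fails. By Corollary
\ref{cor}, $\zeta_2(s;P;\mub)$ is meromorphic on $\C$ for every algebraic twist.
If $\mub\ne(1,1)$, its poles are simple and it is regular at the non-positive
integers.

\subsection{Second example: a curved resonance cone}

Let $P=q^2+X_3^2$ with $q=X_1^2+X_2^2-X_3^2$. On $[1,\infty)^3$ we have
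$P\asymp q^2+|x|^2$, which gives $\HS$. So $\sum P(m)^{-s}$ is meromorphic on $\C$
with rational poles. For a Pythagorean triple $v\in\N^3$,
\[
l^{-2}\tau_{lv}P\longrightarrow4(v_1X_1+v_2X_2-v_3X_3)^2+v_3^2\qquad(l\to\infty).
\]
Hence $\cR_2$ contains the line through $(v_1,v_2,-v_3)$. Being closed, it
contains an open piece of the cone $\xi_1^2+\xi_2^2=\xi_3^2$. Thus resonance is
not in general described by linear conditions.

\subsection{Third example: a transcendental value with a full twist}

We modify de Crisenoy's example of a pole \cite{dC}. Take $\mub=(-1,-1)$ and
$P=1+X_1(1+(X_1-X_2)^2)$, which satisfies $\HS$. We claim that
\begin{equation}\label{7-1}
\zeta_2(0;P;\mub)=\frac14-\frac\pi{\sinh\pi}.
\end{equation}
Put $l=m_1-m_2$ and $a_l=(1+l^2)^{-1}$. Completing the sum over $l$ to $\Z$, we get
\[
\zeta_2(s;P;\mub)=\sum_{l\in\Z}(-1)^la_l^s\,\zeta(s,1+a_l)+\zeta_2(s;P^*;\mub),
\]
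where $P^*=1+X_1(1+(X_1+X_2-1)^2)$ satisfies HDF. By Theorem \ref{th:values}(i),
the last term equals $1/4$ at $s=0$. By the same result,
$E(s)=\sum_l(-1)^la_l^s$ is entire with $E(0)=0$.

For $0\le a\le1$ we have $\zeta(s,1+a)=\zeta(s)-as\zeta(s+1)+O(|s|a^2)$, locally
uniformly in $\Re s>-1$. So near $s=0$ the sum over $l$ continues to
\[
\zeta(s)E(s)-s\zeta(s+1)E(s+1)+O(|s|).
\]
Its value at $0$ is $-E(1)=-\pi/\sinh\pi$, which proves \eqref{7-1}.

This number is transcendental, because $\pi$ and $e^\pi$ are algebraically
independent \cite{Nes}. Here $r=1$, since the frequency
$(\frac12,-\frac12)\in\Xi$ is orthogonal to the direction $(1,1)$. So the
transcendence found in \cite{EMR} does not need an untwisted variable. By Theorem
\ref{th:values}(i), for algebraic data satisfying (D) it does need resonance.

\end{document}
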